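\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GOI}{{\rm GOI}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{A Short Proof of the Formulae for the Expected Number and Height Distribution of Critical Points of Isotropic Gaussian Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Cheng--Schwartzman formulae for the critical points of isotropic Gaussian fields. One argument covers Euclidean space and spheres, every dimension and index, and the whole parameter range, Laplacian eigenfunctions included. The Kac--Rice theorem is not assumed. In suitable local coordinates, the field is the sum of a Gaussian linear function and an independent remainder, so its critical points can be counted by a change of variables. The same identity gives the height distribution. The density of the eigenvalues of a Gaussian orthogonally invariant (GOI) matrix follows from that of the Gaussian orthogonal ensemble (GOE) by rescaling the trace.
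\end{abstract}

\noindent{\small{\bf Keywords}: Gaussian random fields; Critical points; Height distribution; GOI; Gaussian regression; Area formula; Sphere.}

\noindent{\small{\bf Mathematics Subject Classification}: 60G15, 60G60, 15B52.}

\section{Introduction}
The mean number of critical points of a Gaussian field is a basic quantity in peak detection, cosmology and the theory of random landscapes \cite{AT07,BBKS}. Fyodorov \cite{F04} evaluated it by means of the GOE for isotropic covariances that are valid in all dimensions. Cheng and Schwartzman \cite{CS18} lifted this restriction by passing to the GOI matrices of Mallows \cite{M61}.

To fix notation, let $T$ be $\R^N$ or the unit sphere $\S^N$, and let $X$ be an isotropic Gaussian field on $T$ with mean zero, variance one and $C^2$ paths. For $0\le i\le N$, $u\in[-\infty,\infty)$ and a Borel set $D\subset T$, put
\[
\nu_i(D,u)=\#\{t\in D: X(t)\ge u,\ \nabla X(t)=0,\ \ind\nabla^2X(t)=i\},
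\]
where the index counts negative eigenvalues. For a fixed geodesic ball $D$, let $\mu_i(X,u)=\nu_i(D,u)/\vol(D)$ and $\mu_i(X)=\mu_i(X,-\infty)$. The main result of \cite{CS18} expresses $\E[\mu_i(X,u)]$ through the density of GOI eigenvalues. It is stated there as Theorems 3.5, 3.13, 4.4 and 4.10, according to the space and to whether $X$ is a Laplacian eigenfunction. Our first aim is to prove the four statements together (Theorem \ref{Thm:main}).

The proof in \cite{CS18} rests on the Kac--Rice theorem \cite{AT07,AW09}, as do the later treatments \cite{AD,CYC,KMI}. That theorem is the deepest ingredient. The area formula gives the mean number of solutions of $\nabla X=z$ for \emph{almost every} $z$, as Brillinger \cite{B72} observed, but critical points require the particular value $z=0$. The simplest general proof we know, by Armentano, Aza\"is and Le\'on \cite{AAL}, truncates the count, proves that zeros are stable under $C^1$ perturbations, deduces continuity in $z$, and excludes boundary and degenerate zeros by two lemmas of Bulinskaya type.

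All of these steps can be avoided here. Regress $X$ on its gradient $\xi$ at one point, and \emph{take the regression coefficients as local coordinates} $y$. Then
\begin{equation}\label{Eq:tilt}
X=Y(y)+\langle\xi,y\rangle,\qquad Y\text{ independent of }\xi,
\end{equation}
and the critical points are the solutions of $\nabla Y(y)=-\xi$. The level is now random, has a density, and is independent of the map $\nabla Y$. An identity for almost every level is therefore enough.

Our second aim concerns the height distribution
\begin{equation}\label{Eq:F}
F_i(u)=\lim_{\ep\to0}\P\{X(t_0)>u\mid \nu_i(B(t_0,\ep),-\infty)\ge1\},
\end{equation}
where $B(t_0,\ep)$ is a geodesic ball. In \cite{CS18} this limit is identified with $\E[\mu_i(X,u)]/\E[\mu_i(X)]$ by reference to the arguments of \cite{CS15}. That paper assumes a two-point nondegeneracy condition, which eigenfunctions do not satisfy. From \eqref{Eq:tilt} the identity follows in a few lines, in all cases (Corollary \ref{Cor:height}).

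The ideas behind \eqref{Eq:tilt} have antecedents. Adding a generic linear function is the classical way to produce Morse functions \cite{GP}. Freezing all but finitely many Gaussian coordinates is the stratification method \cite{DLS}, and changing variables from coefficients to roots is standard for random polynomial systems \cite{BCSS}. We have not seen regression coefficients used as a chart for this purpose. On the matrix side, the closest work is that of Kuriki, Matsubara and Iso \cite[Section 2]{KMI}. For $\R^N$, they state the regression of the Hessian on the height in the residual form used in Lemma \ref{Lem:jet}. They also record the splitting of a GOE matrix into trace and traceless parts, familiar from \cite{BBKS}, on which Section \ref{sec:GOI} is based.

Besides textbook calculus, measure theory and Gaussian theory, we quote two classical results: the GOE density \eqref{Eq:GOE} and the deterministic area formula \eqref{Eq:area}. Section \ref{sec:GOI} treats the matrices, Section \ref{sec:fields} treats the fields, and Section \ref{sec:discussion} compares the proofs.

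\section{Gaussian Orthogonally Invariant (GOI) Matrices}\label{sec:GOI}

\subsection{Characterization by rescaling the trace}
A centered Gaussian symmetric $N\times N$ matrix $M$ is $\GOI(c)$ if $\E[M_{jk}M_{lm}]=\frac12(\delta_{jl}\delta_{km}+\delta_{jm}\delta_{kl})+c\,\delta_{jk}\delta_{lm}$. By polarization, this is equivalent to
\begin{equation}\label{Eq:GOI}
\E[\langle x,Mx\rangle\langle x',Mx'\rangle]=\langle x,x'\rangle^2+c\|x\|^2\|x'\|^2,\qquad x,x'\in\R^N.
\end{equation}
The GOE is the case $c=0$.

\begin{lemma}\label{Lem:trace}
Let $M$ be $\GOI(c)$. Then $c\ge-1/N$, with equality if and only if $\tr M=0$ almost surely. If $H$ is GOE and $s=\sqrt{1+Nc}$, then $M$ has the law of
\begin{equation}\label{Eq:stretch}
H+(s-1)\frac{\tr H}{N}I_N.
\end{equation}
\end{lemma}
\begin{proof}
Summing \eqref{Eq:GOI} over basis vectors gives $\E[(\tr M)^2]=N(1+Nc)$, which proves the first claim. Next, $\E[\langle x,Hx\rangle\tr H]=\|x\|^2$ and $\E[(\tr H)^2]=N$. Hence \eqref{Eq:stretch} satisfies \eqref{Eq:GOI} with parameter $[2(s-1)+(s-1)^2]/N=c$.
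\end{proof}

\subsection{Density of the ordered eigenvalues}
The ordered eigenvalues of a GOE matrix have density \cite[Theorem 3.3.1]{Mehta}
\begin{equation}\label{Eq:GOE}
f_0(\ell)=\frac{e^{-\|\ell\|^2/2}}{K_N}\prod_{j<k}|\ell_j-\ell_k|\,\one_{\{\ell_1\le\dots\le\ell_N\}},\qquad K_N=2^{N/2}\prod_{j=1}^N\Gamma(j/2).
\end{equation}

\begin{lemma}\label{Lem:density}
For $c>-1/N$, the ordered eigenvalues of a $\GOI(c)$ matrix have density
\begin{equation}\label{Eq:density}
f_c(\la)=\frac{f_0(\la)}{\sqrt{1+Nc}}\exp\Big\{\frac{c}{2(1+Nc)}\Big(\sum_{j=1}^N\la_j\Big)^2\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
The ordered eigenvalues $\la$ of \eqref{Eq:stretch} are the image of those of $H$, say $\ell$, under the linear map that multiplies $(1,\dots,1)$ by $s$ and fixes its orthogonal complement. Thus $f_c(\la)=f_0(\ell)/s$. This map preserves all differences $\ell_j-\ell_k$, and
\[
\|\ell\|^2=\|\la\|^2-\frac{1-s^{-2}}{N}\Big(\sum_j\la_j\Big)^2=\|\la\|^2-\frac{c}{1+Nc}\Big(\sum_j\la_j\Big)^2.\qedhere
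\]
\end{proof}

We write $\E^N_{\GOI(c)}$ for expectation over the ordered eigenvalues of a $\GOI(c)$ matrix, and set $\la_0=-\infty$, $\la_{N+1}=\infty$. For $c>-1/N$ this is integration against \eqref{Eq:density}, which is the definition in \cite{CS18}.

\section{Isotropic Gaussian Random Fields on Euclidean Space and Spheres}\label{sec:fields}
On both spaces the covariance has the form $\E[X(t)X(t')]=\rho(\|t-t'\|^2)$, with the norm of $\R^{N+1}$ in the case of $\S^N$. The usual spherical form $C(\langle t,t'\rangle)$ corresponds to $C(q)=\rho(2-2q)$. As in \cite{CS18}, the numbers
\[
\alpha=-2\rho'(0),\qquad \beta=4\rho''(0)
\]
are assumed to exist and be positive. Let $\theta=0$ for $\R^N$ and $\theta=1$ for $\S^N$, and put
\[
\kappa=\frac{\alpha}{\sqrt\beta},\qquad c_0=\frac12+\frac{\theta\alpha}{2\beta},\qquad c_1=c_0-\frac{\kappa^2}{2},\qquad A=\Big(\frac{\beta}{\pi\alpha}\Big)^{N/2}.
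\]
This $\kappa$ is the one in \cite{CS18}. In terms of their second parameter $\eta$, the other constants are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
T&\eta^2&A&c_0&c_1\\ \hline
\R^N&-\rho'(0)/\rho''(0)&(2/\pi)^{N/2}\eta^{-N}&1/2&(1-\kappa^2)/2\\
\S^N&C'(1)/C''(1)&\pi^{-N/2}\eta^{-N}&(1+\eta^2)/2&(1+\eta^2-\kappa^2)/2
\end{array}
\]

By symmetry we may take $t_0$ to be the origin of $\R^N$ or the north pole of $\S^N$. Near $t_0$ we use the chart $t(x)=x$ or $t(x)=(x,\sqrt{1-\|x\|^2})$, and write $X(x)$ for $X(t(x))$.

Recall that almost sure convergence of jointly Gaussian variables implies convergence in every $L^q$, $q<\infty$. So the derivatives of a Gaussian field with $C^2$ paths, up to order two, are jointly Gaussian, are also derivatives in $L^2$, and are continuous in every $L^q$.

\subsection{The Field and Its Derivatives at a Point}

\begin{lemma}\label{Lem:jet}
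The vector $\xi=\nabla X(0)$ has law $\mathcal N(0,\alpha I_N)$ and is independent of $(X(0),\nabla^2X(0))$. The matrices
\[
M_0=\frac{\nabla^2X(0)}{\sqrt{2\beta}},\qquad M_1=M_0+\frac{\kappa X(0)}{\sqrt2}I_N
\]
are $\GOI(c_0)$ and $\GOI(c_1)$, and $M_1$ is independent of $X(0)$.
\end{lemma}
\begin{proof}
Let $r=\|x\|+\|x'\|$. Since $\|t(x)-t(x')\|^2=\|x-x'\|^2+\frac\theta4(\|x\|^2-\|x'\|^2)^2+O(r^6)$, we have
\[
\E[X(x)X(x')]=1-\frac\alpha2\|x-x'\|^2+\frac\beta8\|x-x'\|^4-\frac{\theta\alpha}{8}(\|x\|^2-\|x'\|^2)^2+o(r^4).
\]
For $m,n\le2$, the part of degree $m$ in $x$ and $n$ in $x'$ is the covariance of the Taylor terms of $X$ of degrees $m$ and $n$. (Write the derivatives as limits of difference quotients with step $h$; the remainder contributes $o(h^{4-m-n})$.) No term has odd total degree, so $\xi$ is independent of $(X(0),\nabla^2X(0))$. The parts of degrees $(1,1)$, $(2,0)$ and $(2,2)$ are
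\[
\alpha\langle x,x'\rangle,\qquad -\frac\alpha2\|x\|^2,\qquad \frac\beta2\big(\langle x,x'\rangle^2+c_0\|x\|^2\|x'\|^2\big).
\]
They say, in turn, that $\xi$ has covariance $\alpha I_N$, that $\E[X(0)M_0]=-(\kappa/\sqrt2)I_N$, and that $M_0$ is $\GOI(c_0)$. By the second fact, $M_1$ is uncorrelated with $X(0)$, hence independent of it. Taking covariances in $M_0=M_1-\kappa X(0)I_N/\sqrt2$ then shows that $M_1$ is $\GOI(c_0-\kappa^2/2)$.
\end{proof}

Lemma \ref{Lem:trace} now gives $c_1\ge-1/N$, that is, $\kappa^2-\theta\eta^2\le(N+2)/N$. Equality is the \emph{boundary case} of \cite{CS18}. It holds exactly when $\tr M_1=0$, which is the Helmholtz equation $\tr\nabla^2X(0)=-N\alpha X(0)$.

\subsection{Regression Coordinates}

\begin{lemma}\label{Lem:chart}
There are nonrandom $C^2$ coordinates $y=g(x)$ near $0$, with $g(0)=0$ and $g'(0)=I_N$, in which $X=Y(y)+\langle\xi,y\rangle$. Here $Y$ is a centered Gaussian field with $C^2$ paths, independent of $\xi$, and
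\[
Y(0)=X(0),\qquad \nabla Y(0)=0,\qquad \nabla^2Y(0)=\nabla^2X(0).
\]
\end{lemma}
\begin{proof}
The map $g(x)=\E[X(x)\xi]/\alpha$ is $C^2$. By Lemma \ref{Lem:jet}, $g(0)=0$, $g'(0)=I_N$ and $g''(0)=0$. In particular $g$ is a $C^2$ diffeomorphism near $0$. Define $Y$ by $Y(g(x))=X(x)-\langle\xi,g(x)\rangle$. Every value of $Y$ is uncorrelated with $\xi$, so $Y$ is independent of $\xi$. The chain rule gives the three identities.
\end{proof}

\subsection{Expected Number and Height Distribution of Critical Points}
The area formula \cite[Theorem 3.2.5]{Federer} is the change of variables formula for maps that need not be injective. If $U\subset\R^N$ is open, $G:U\to\R^N$ is $C^1$, $S\subset U$ is Borel and $p\ge0$ is a Borel function, then
\begin{equation}\label{Eq:area}
\int_{\R^N}\#\{y\in S:G(y)=z\}\,p(z)\,dz=\int_Sp(G(y))\,|\det G'(y)|\,dy.
\end{equation}
For a symmetric matrix $M$ with ordered eigenvalues $\la_j$, let
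\[
\Delta_i(M)=|\det M|\,\one_{\{\ind M=i\}}=\prod_{j=1}^N|\la_j|\,\one_{\{\la_i<0<\la_{i+1}\}}.
\]
This function is continuous, because the index is locally constant where $\det M\ne0$. Let $\phi$ be the standard normal density.

\begin{theorem}[Cheng and Schwartzman]\label{Thm:main}
Let $X$ be a centered, unit-variance, isotropic Gaussian field on $\R^N$ or $\S^N$ with $C^2$ paths and $\alpha,\beta>0$. For $0\le i\le N$ and $u\in\R$,
\begin{align}
\E[\mu_i(X)]&=A\,\E^N_{\GOI(c_0)}\Big[\prod_{j=1}^N|\la_j|\,\one_{\{\la_i<0<\la_{i+1}\}}\Big],\label{Eq:total}\\
\E[\mu_i(X,u)]&=A\int_u^\infty\phi(v)\,\E^N_{\GOI(c_1)}\Big[\prod_{j=1}^N\Big|\la_j-\frac{\kappa v}{\sqrt2}\Big|\,\one_{\{\la_i<\kappa v/\sqrt2<\la_{i+1}\}}\Big]dv.\label{Eq:level}
\end{align}
In the boundary case $\kappa^2=(N+2)/N+\theta\eta^2$, one also has
\begin{equation}\label{Eq:boundary}
\E[\mu_i(X,u)]=A\,\E^N_{\GOI(c_0)}\Big[\prod_{j=1}^N|\la_j|\,\one_{\{\la_i<0<\la_{i+1}\}}\one_{\{\sum_j\la_j/N\le-\kappa u/\sqrt2\}}\Big].
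\end{equation}
\end{theorem}
\begin{proof}
We allow $u=-\infty$. Critical points and their indices do not depend on the choice of $C^2$ coordinates, so we use those of Lemma \ref{Lem:chart}. For small $\ep$, let $B_\ep$ be $B(t_0,\ep)$ in these coordinates. Since $g'(0)=I_N$, its Lebesgue measure satisfies $|B_\ep|/\vol B(t_0,\ep)\to1$.

A point $y$ is critical if and only if $\nabla Y(y)=-\xi$. At such a point the Hessian is $\nabla^2Y(y)$ and the height is $V(y)=Y(y)-\langle\nabla Y(y),y\rangle$. Thus $\nu_i(B_\ep,u)$ is the number of preimages of $-\xi$ under $\nabla Y$ in the set
\[
S=\{y\in B_\ep:\ind\nabla^2Y(y)=i,\ V(y)\ge u\},
\]
which depends on $Y$ alone. Given $Y$, the vector $-\xi$ has the $\mathcal N(0,\alpha I_N)$ density $p$. So \eqref{Eq:area}, with $G=\nabla Y$, reads
\begin{equation}\label{Eq:key}
\E[\nu_i(B_\ep,u)\mid Y]=\int_{B_\ep}W(y)\one_{\{V(y)\ge u\}}\,dy,
\end{equation}
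where $W(y)=p(\nabla Y(y))\,\Delta_i(\nabla^2Y(y))$.

The functions $W$ and $V$ are continuous, and $V(0)=X(0)\ne u$ almost surely. Hence the integrand tends almost surely to $W(0)\one_{\{X(0)\ge u\}}$ as $y\to0$. It also converges in $L^1$, because $W(y)\le p(0)|\det\nabla^2Y(y)|$ is bounded in $L^2$ near $0$. Therefore
\[
\E[\nu_i(B_\ep,u)]/|B_\ep|\longrightarrow\E[W(0)\one_{\{X(0)\ge u\}}]<\infty.
\]
The measure $D\mapsto\E[\nu_i(D,u)]$ is invariant under the isometries of $T$, and we have just seen that it is finite on small balls. It is therefore a multiple of volume, and the limit identifies the multiple. Since $p(0)(2\beta)^{N/2}=A$, we obtain
\begin{equation}\label{Eq:master}
\E[\mu_i(X,u)]=\E[W(0)\one_{\{X(0)\ge u\}}]=A\,\E[\Delta_i(M_0)\one_{\{X(0)\ge u\}}].
\end{equation}

Now apply Lemma \ref{Lem:jet}. Taking $u=-\infty$ gives \eqref{Eq:total}. Substituting $M_0=M_1-\kappa X(0)I_N/\sqrt2$, with $M_1$ independent of $X(0)$, gives \eqref{Eq:level}. In the boundary case $\tr M_1=0$, so $X(0)\ge u$ is equivalent to $\tr M_0/N\le-\kappa u/\sqrt2$. This gives \eqref{Eq:boundary}.
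\end{proof}

\begin{remark}
The counts above are measurable for the usual reason. Over an open set, the requirement that $k$ distinct points all be counted is an $F_\sigma$ condition on the $C^2$ path and the points. The points range over a $\sigma$-compact space, so the set of paths with count at least $k$ is again $F_\sigma$. Once the count is known to be locally finite, a monotone class argument covers all Borel sets.
\end{remark}

\begin{corollary}\label{Cor:height}
Under the assumptions of Theorem \ref{Thm:main}, the limit \eqref{Eq:F} exists and
\[
F_i(u)=\E[\mu_i(X,u)]\big/\E[\mu_i(X)].
\]
\end{corollary}
\begin{proof}
Let $E_\ep=\{\nu_i(B_\ep,-\infty)\ge1\}$. By \eqref{Eq:key},
\[
\P(E_\ep\mid Y)\le\int_{B_\ep}W(y)\,dy.
\]
Equality holds if $\nabla Y$ is injective on $B_\ep$, since the count is then $0$ or $1$. As $c_0>0$, Lemma \ref{Lem:density} shows that $\nabla^2Y(0)$ is almost surely invertible, so equality holds for all sufficiently small $\ep$, depending on $Y$. Thus $\P(E_\ep\mid Y)/|B_\ep|\to W(0)$ almost surely. The inequality bounds these ratios in $L^2$, so they converge in $L^1$. Since $X(t_0)=Y(0)$ is determined by $Y$, \eqref{Eq:master} yields
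\[
\P(X(t_0)>u,\,E_\ep)/|B_\ep|\longrightarrow\E[W(0)\one_{\{X(0)>u\}}]=\E[\mu_i(X,u)].
\]
Divide by the same relation for $u=-\infty$, whose limit is positive by \eqref{Eq:total} and \eqref{Eq:density}.
\end{proof}

\begin{example}
As a check on the constants, take $N=2$. By \eqref{Eq:stretch}, the eigenvalues of $M_0$ are $\tau\pm R$, where $\tau\sim\mathcal N(0,c_0+\frac12)$ and $R^2$ is an independent exponential variable of mean one. Hence
\[
\E[\mu_1(X)]=A\,\E[(R^2-\tau^2)_+]=A\,\E[e^{-\tau^2}]=\frac{A}{\sqrt{2+2c_0}}.
\]
This is $2/(\sqrt3\pi\eta^2)$ on $\R^2$ and $1/(\pi\eta^2\sqrt{3+\eta^2})$ on $\S^2$, in agreement with \cite[Examples 3.8 and 4.6]{CS18}.
\end{example}

\section{Discussion}\label{sec:discussion}
With the table of Section \ref{sec:fields}, formulae \eqref{Eq:total} and \eqref{Eq:level} give Theorems 3.5 and 4.4 of \cite{CS18}, while \eqref{Eq:total} and \eqref{Eq:boundary} give Theorems 3.13 and 4.10. Corollary \ref{Cor:height} gives the four accompanying corollaries. We assumed only $C^2$ paths, slightly less than \cite{CS18}; that this regularity suffices for the Kac--Rice formula is known \cite{AAL}.

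The main saving is Lemma \ref{Lem:chart} together with \eqref{Eq:key}. Identity \eqref{Eq:master} is the instance of the Kac--Rice theorem that earlier proofs import. Here it needs no approximation of the count, no continuity in the level and no prior proof that $X$ is a Morse function. Degenerate critical points are counted on the left of \eqref{Eq:key} and receive weight zero on the right. The height distribution needs no estimate for pairs of critical points.

The algebra is also lighter. No covariance matrix is inverted or diagonalized, and the Jacobian of the spectral decomposition is not revisited. One Taylor expansion serves both spaces, and the variance of one trace gives both the parameter range and the Helmholtz equation.

The argument uses Gaussianity to make $Y$ independent of $\xi$, and homogeneity to pass from one point to all of $T$. It does not replace the general Kac--Rice theorem of \cite{AAL}, which covers non-Gaussian fields. For the reduction of the Euclidean eigenvalue integrals to one-dimensional integrals, see \cite{KMI}.

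\begin{thebibliography}{99}
\bibitem{AT07}
Adler, R. J. and Taylor, J. E. (2007). {\it Random Fields and Geometry}. Springer, New York.

\bibitem{AAL}
Armentano, D., Aza\"is, J.-M. and Le\'on, J. R. (2023). On a general Kac--Rice formula for the measure of a level set. arXiv:2304.07424.

\bibitem{AD}
Aza\"is, J.-M. and Delmas, C. (2019). Mean number and correlation function of critical points of isotropic Gaussian fields and some results on GOE random matrices. arXiv:1911.02300.

\bibitem{AW09}
Aza\"is, J.-M. and Wschebor, M. (2009). {\it Level Sets and Extrema of Random Processes and Fields}. Wiley, Hoboken.

\bibitem{BBKS}
Bardeen, J. M., Bond, J. R., Kaiser, N. and Szalay, A. S. (1986). The statistics of peaks of Gaussian random fields. {\it Astrophys. J.}, {\bf 304}, 15--61.

\bibitem{BCSS}
Blum, L., Cucker, F., Shub, M. and Smale, S. (1998). {\it Complexity and Real Computation}. Springer, New York.

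\bibitem{B72}
Brillinger, D. R. (1972). On the number of solutions of systems of random equations. {\it Ann. Math. Statist.}, {\bf 43}, 534--540.

\bibitem{CS15}
Cheng, D. and Schwartzman, A. (2015). Distribution of the height of local maxima of Gaussian random fields. {\it Extremes}, {\bf 18}, 213--240.

\bibitem{CS18}
Cheng, D. and Schwartzman, A. (2018). Expected number and height distribution of critical points of smooth isotropic Gaussian random fields. {\it Bernoulli}, {\bf 24}, 3422--3446. arXiv:1511.06835.

\bibitem{CYC}
Cheng, D., Yu, Z. and Cao, G. (2026). Peak intensities of general Gaussian fields on Riemannian surfaces: trace reduction, singular jet laws, and stability. arXiv:2611.39175.

\bibitem{DLS}
Davydov, Yu. A., Lifshits, M. A. and Smorodina, N. V. (1998). {\it Local Properties of Distributions of Stochastic Functionals}. American Mathematical Society, Providence.

\bibitem{Federer}
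Federer, H. (1969). {\it Geometric Measure Theory}. Springer, New York.

\bibitem{F04}
Fyodorov, Y. V. (2004). Complexity of random energy landscapes, glass transition, and absolute value of the spectral determinant of random matrices. {\it Phys. Rev. Lett.}, {\bf 92}, 240601.

\bibitem{GP}
Guillemin, V. and Pollack, A. (1974). {\it Differential Topology}. Prentice-Hall, Englewood Cliffs.

\bibitem{KMI}
Kuriki, S., Matsubara, T. and Iso, S. (2026). Expected number density of critical points of smooth Gaussian random fields in arbitrary dimensions. arXiv:2607.23903.

\bibitem{M61}
Mallows, C. L. (1961). Latent vectors of random symmetric matrices. {\it Biometrika}, {\bf 48}, 133--149.

\bibitem{Mehta}
Mehta, M. L. (2004). {\it Random Matrices}, 3rd ed. Academic Press.
\end{thebibliography}

\end{document}
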